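\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NS}{\mathrm{NS}_{\mathbb{R}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title{The space of almost calibrated forms in every phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collins and Yau attached a Riemannian manifold of almost calibrated forms to the Leung--Yau--Zaslow equation, and Chu, Collins and Lee proved that it is a metric space when the phase is hypercritical. We remove the restriction on the phase, for real N\'eron--Severi classes on projective manifolds. In every phase the distance is nondegenerate and smooth geodesics minimize length. If the equation has a solution, then that solution minimizes the Kempf--Ness functional, and the functional dominates the Dirichlet energy. The proofs use holomorphic Morse inequalities on subvarieties with prescribed tangent planes in place of a priori estimates.
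\end{abstract}

\tableofcontents

\section{Introduction}

A Riemannian metric on an infinite-dimensional manifold need not define a distance. For the space of K\"ahler potentials, Xiuxiong Chen \cite{Chen} proved that it does by constructing geodesics with bounded Laplacian. Solomon \cite{Solomon} introduced an analogous metric on positive Lagrangians, together with a geodesically convex functional whose critical points are the special Lagrangians. Collins and Yau \cite{CY} developed the mirror picture for the deformed Hermitian--Yang--Mills equation of Leung, Yau and Zaslow \cite{LYZ}, or LYZ equation.

We recall their setting. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, let $\chi$ be a smooth closed real $(1,1)$-form, and write $\chi_\varphi=\chi+dd^c\varphi$ with $dd^c=\frac{\ii}{2\pi}\partial\bar\partial$. The phase $\Theta(\chi)\in(0,n\pi)$ is the sum of the arccotangents of the eigenvalues of $\omega^{-1}\chi$. Thus $(\chi+\ii\omega)^n=re^{\ii\Theta}\omega^n$ with $r\ge1$. For $\theta\in\RR$ put
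\[
g(\chi)+\ii\,h(\chi)=e^{-\ii\theta}(\chi+\ii\omega)^n,\qquad
\HH_\theta=\{\varphi\in C^\infty(X,\RR):|\Theta(\chi_\varphi)-\theta|<\tfrac\pi2\},
\]
with $g$ and $h$ real. The LYZ equation is $\Theta(\chi_\varphi)=\theta$. The metric on $\HH_\theta$ and the Kempf--Ness functional are
\[
\|\xi\|_\varphi^2=\int_X\xi^2g(\chi_\varphi),\qquad \JJ(\varphi)=\int_0^1\!\!\int_X\varphi\,h(\chi_{a\varphi})\,da .
\]
Let $d_2(u,v)\in[0,\infty]$ be the infimum of the lengths of paths in $\HH_\theta$ from $u$ to $v$. The acceleration of a path is
\[
D_t\dot\varphi=\ddot\varphi-\frac{d\dot\varphi\wedge d^c\dot\varphi\wedge g'(\chi_\varphi)}{g(\chi_\varphi)},
\]
where $g'$ is the formal derivative in $\chi$. The phase is called hypercritical if $\theta<\pi/2$ and supercritical if $\theta<\pi$. Changing the sign of $\chi$ replaces $\theta$ by $n\pi-\theta$.

In the hypercritical phase, Collins and Yau constructed geodesics with bounded Laplacian. Chu, Collins and Lee \cite{CCL} deduced that $d_2$ is a distance, and Chu and Lee \cite{CL} related solvability to coerciveness. Chen, Ghosh and Nie \cite{CGN} reached the supercritical phase by replacing $g$ with another right-Noetherian polynomial, which changes both the space and the metric. Their theory is continued in \cite{CGW,GJWX,CLN}. In all these works the admissible forms make up a convex set.

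For $\pi/2<\theta<n\pi-\pi/2$ the pointwise condition defining $\HH_\theta$ is not convex. For $\pi<\theta<(n-1)\pi$ the equation itself loses its convexity \cite{YuanYu}, and its real analogue can have singular solutions \cite{NV}. Continuous weak geodesics are studied in general phases in \cite{RS,Jacob}, but continuity is not enough to define a length or to evaluate $\JJ$. As far as we know, it has remained open whether $d_2$ is a distance in the first range, and whether solutions minimize $\JJ$ in the second. On the Lagrangian side, Yang Li \cite{Li} proved a minimizing property under transversality and positivity assumptions on holomorphic curves.

We answer both questions under the following standing assumption:
\begin{equation}\label{standing}
X\text{ is projective, and }[\omega],[\chi]\text{ belong to the real N\'eron--Severi space }\NS(X).
\end{equation}
This covers every line bundle on a polarized manifold. It is automatic if $h^{2,0}(X)=0$, and so on every strict Calabi--Yau manifold of dimension at least three.

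\begin{thm}\label{Main1}
Assume \eqref{standing}, and let $\theta$ be arbitrary.
\begin{enumerate}
\item If $u,v\in\HH_\theta$ are distinct, then $d_2(u,v)>0$. Hence every connected component of $\HH_\theta$ is a metric space.
\item Every smooth path $\varphi_t$, $0\le t\le1$, in $\HH_\theta$ satisfies
\[
d_2(\varphi_0,\varphi_1)^2\ge\int_0^1\|\dot\varphi\|_\varphi^2\,dt-\frac1{\pi^2}\int_0^1\|D_t\dot\varphi\|_\varphi^2\,dt .
\]
In particular, smooth geodesics minimize length.
\end{enumerate}
\end{thm}

The second theorem is the global inequality that geodesic convexity of $\JJ$ would give if good geodesics existed. It is the analogue of Chen's inequality \cite{Chen3} for the K-energy.

\begin{thm}\label{Main2}
Assume \eqref{standing}. For every $\theta$ and all $u,v$ in the same component of $\HH_\theta$,
\[
\JJ(v)\ge\JJ(u)-\big\|\tan(\Theta(\chi_u)-\theta)\big\|_u\,d_2(u,v).
\]
\end{thm}

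When $u$ is a solution, no path is needed and the phase interval can be doubled.

\begin{thm}\label{Main3}
Assume \eqref{standing}, and let $u$ be a smooth solution of $\Theta(\chi_u)=\theta$, with $\theta$ arbitrary.
\begin{enumerate}
\item $\JJ(v)\ge\JJ(u)$ for every smooth $v$ with $|\Theta(\chi_v)-\theta|\le\pi$.
\item There are $\delta,C>0$ such that $\JJ(v)\ge\delta\int_Xdv\wedge d^cv\wedge\omega^{n-1}-C$ for all $v\in\HH_\theta$.
\end{enumerate}
\end{thm}

Behind these results is the fact that $\Theta/\pi$ behaves like a Morse index. The last theorem expresses this most directly.

\begin{thm}\label{Main4}
Assume \eqref{standing}. Let $\mathcal M_\theta(u)$ be the integral of $\operatorname{Re}(e^{-\ii\theta}(\chi_u+\ii\omega)^n)$ over the set $\{|\Theta(\chi_u)-\theta|<\pi/2\}$. Then for all $\theta$ and all smooth $u,v$,
\[
\mathcal M_\theta(v)\ge\mathcal M_\theta(u)-\mathcal M_{\theta-\pi}(u)-\mathcal M_{\theta+\pi}(u).
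\]
\end{thm}

We do not construct geodesics or solutions, and we do not treat transcendental classes.

The method has three steps. First, Euler's product for the sine turns the LYZ operator into a mixed operator $\alpha^p\wedge\eta_1\wedge\dots\wedge\eta_m$ on a product of $X$ with projective lines. Second, we approximate $\eta_1\wedge\dots\wedge\eta_m$ by subvarieties on which two given forms have the signatures dictated by their phases. Third, on each subvariety the operator is a Monge--Amp\`ere operator of indefinite signature, and the higher cohomology of a line bundle controls its energy.

The third step uses Demailly's Morse inequalities \cite{Demailly} in Bismut's form \cite{Bismut}, and the anomaly computation for analytic torsion \cite{BGS}. In degree zero it is close to \cite{BB,YuanXinyi}. The second step borrows the laminations of convex integration \cite{MS}, and its rank-one reduction resembles the interlacing families of \cite{MSS}. Theorem \ref{Main4} is a counterpart for the phase operator of \v Sver\'ak's theorem \cite{Sverak} on determinants of given index.

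Section 2 contains the algebraic preliminaries. Section 3 treats the Monge--Amp\`ere operator, and Section 4 constructs the subvarieties. Section 5 proves Theorems \ref{Main3} and \ref{Main4}. Section 6 establishes a Dirichlet principle for twisted geodesics, which gives Theorems \ref{Main1} and \ref{Main2} in Section 7. Section 8 lists examples.

\section{Preliminaries}

We write $x_\pm=\max(\pm x,0)$, and $[\,\cdot\,]_k$ for the component of bidegree $(k,k)$. Pullbacks by projections are omitted.

Let $(Z,\gamma)$ be a compact K\"ahler manifold of dimension $p+m$, with $p\ge1$. Let $\eta_1,\dots,\eta_m$ be smooth closed semipositive $(1,1)$-forms whose product $\Xi$ vanishes nowhere. We call $(Z,\Xi)$ \emph{algebraic} if $Z$ is projective and every $[\eta_j]$ lies in $\NS(Z)$. By G\aa rding's theory \cite{Garding,HL}, for each real $(1,1)$-form $\alpha$ the polynomial
\[
s\longmapsto(\alpha-s\gamma)^p\wedge\Xi
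\]
has $p$ real roots $\lambda_1(\alpha)\le\dots\le\lambda_p(\alpha)$ at each point. We call them the \emph{$\Xi$-eigenvalues}. They depend continuously on all the data. Their signs, including the sign zero, are unchanged if $\gamma$ is replaced by any semipositive form $\gamma'$ with $\gamma'^p\wedge\Xi>0$. We set $\lambda_j=-\infty$ for $j\le0$ and $\lambda_j=+\infty$ for $j>p$, and we say that $\alpha$ has \emph{index} $q$ if $\lambda_q<0<\lambda_{q+1}$. In that case $(-1)^q\alpha^p\wedge\Xi>0$. For $m=0$ these are the usual notions.

For $\vartheta\in\RR$ put
\[
S_\vartheta(\chi)=r\sin(\Theta(\chi)-\vartheta)\,\omega^n=n!\,[e^\chi\sin(\omega-\vartheta)]_n .
\]
Then $h=S_\theta$ and $g=S_{\theta-\pi/2}$. Let $\nu=1$ if $\vartheta\in\pi\ZZ$, and $\nu=0$ otherwise.

\begin{lem}\label{product}
There are $c\ne0$, $m\ge2n+2$ and distinct nonzero real numbers $a_1,\dots,a_m$ such that
\[
P(x):=c\,x^\nu\prod_{j=1}^m(1+a_jx)\equiv\sin(x-\vartheta)\pmod{x^{2n+3}}.
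\]
The same holds, with nearby $c$ and $a_j$, for $\sin(x-\vartheta)+x^\nu R(x)$ when $R$ is a sufficiently small real polynomial of degree at most $n$.
\end{lem}

\begin{proof}
Write $\sin(x-\vartheta)=cx^\nu U(x)$ with $U(0)=1$. By Euler's formula, $U$ is the locally uniform limit as $M\to\infty$ of $\prod(1+a_jx)$, where $-1/a_j$ runs through the zeros of $U$ in $[-M,M]$. The Taylor coefficients of the logarithm of such a product are fixed multiples of the power sums $\sum a_j^k$. Single out $2n+2$ of the $a_j$. The Jacobian of the first $2n+2$ power sums in these variables is a nonzero multiple of a Vandermonde determinant. By the inverse function theorem, a small change of these variables removes any sufficiently small error in those power sums.
\end{proof}

Let $Z=X\times(\PP^1)^m$, and let $\sigma_j$ be the Fubini--Study form of area one on the $j$-th line. Put
\begin{equation}\label{model}
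\hat\chi=\chi+\sum_ja_j\sigma_j,\qquad \Xi=\omega^\nu\wedge\bigwedge_j(\omega+\sigma_j),\qquad p=n-\nu,\qquad \sigma=\sigma_1\wedge\dots\wedge\sigma_m .
\end{equation}
Under \eqref{standing}, the pair $(Z,\Xi)$ is algebraic and $[\hat\chi]\in\NS(Z)$. Number the elements of $\vartheta+\pi\ZZ$ as $\vartheta_j=\vartheta_0+j\pi$, where $-\pi<\vartheta_0\le0$.

\begin{lem}\label{realization}
We have $\hat\chi_\varphi^p\wedge\Xi=\frac{p!}{c\,n!}S_\vartheta(\chi_\varphi)\wedge\sigma$. For every $j\in\ZZ$, the $\Xi$-eigenvalue $\lambda_j(\hat\chi_\varphi)$ has the sign of $\vartheta_j-\Theta(\chi_\varphi)$.
\end{lem}

\begin{proof}
The coefficient of $\sigma_j$ in $e^{a_j\sigma_j}(\omega+\sigma_j)$ is $1+a_j\omega$. So the top-degree part of $e^{\hat\chi_\varphi}\wedge\Xi$ is $c^{-1}[e^{\chi_\varphi}P(\omega)]_n\wedge\sigma$, which is the first assertion. Since $\omega^p\wedge\Xi>0$, we may compute signs with $\omega$ in place of $\gamma$. The function $s\mapsto\Theta(\chi_\varphi-s\omega)$ increases strictly from $0$ to $n\pi$, and the $j$-th root is the point where it equals $\vartheta_j$.
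\end{proof}

\section{The Monge--Amp\`ere Energy in Arbitrary Signature}

Let $(Y,\gamma)$ be a projective manifold of dimension $p$ with a K\"ahler form. For a real $(1,1)$-form $\alpha$, let $M_j(\alpha)$ equal $(-1)^j\alpha^p$ where $\alpha$ has index $j$, and $0$ elsewhere. This nonnegative form depends continuously on $\alpha$.

\begin{prop}\label{base}
Let $\alpha$ be a smooth closed real $(1,1)$-form with $[\alpha]\in\NS(Y)$. Let $\psi,b$ be smooth functions with $b\ge\psi_+$, and let $0\le q\le p$. Then
\begin{equation}\label{baseineq}
\begin{split}
(-1)^q\int_0^1\!\!\int_Y\psi\,\alpha_{a\psi}^p\,da\le{}&\int_0^1\!\!\int_Yb\,M_q(\alpha_{ab})\,da\\
&+3\sup|\psi|\int_Y\Big(\sum_{j\ne q}M_j(\alpha)+\sum_{j\ne q,q+1}M_j(\alpha_\psi)\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
Both sides are continuous in $\alpha$ and homogeneous of degree $p+1$ in $(\alpha,\psi,b)$. So we may assume that $\alpha$ is the Chern form of a Hermitian line bundle $(L,h_L)$. For a smooth function $\phi$, let $\Box_j(\phi)$ be $k^{-1}$ times the $\bar\partial$-Laplacian on $(0,j)$-forms with values in $(L^k,h_L^ke^{-k\phi})$.

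We use Bismut's heat kernel asymptotics; see \cite{Bismut} and \cite[Theorem 1.6.1]{MM}. With a suitable normalization of the metric, for fixed $T>0$ and $k\to\infty$,
\begin{equation}\label{heat}
\frac{p!}{k^p}\operatorname{tr}e^{-T\Box_j(\phi)}(y,y)\,dV\longrightarrow
\sum_{|I|=j}\prod_{i\in I}\frac{\lambda_i}{e^{T\lambda_i}-1}\prod_{i\notin I}\frac{\lambda_i}{1-e^{-T\lambda_i}}\;\gamma^p .
\end{equation}
Here the $\lambda_i$ are the eigenvalues of $\alpha_\phi$. The convergence is uniform in $y$, and in $\phi$ in a bounded subset of $C^\infty$. The alternating sum over $j$ of the right sides is $\alpha_\phi^p$. As $T\to\infty$, the right side tends uniformly to $M_j(\alpha_\phi)$.

Give $H^j(Y,L^k)$ the quotient $L^2$ norm. Let $v_j(\phi)$ be minus the logarithm of the Gram determinant of a fixed basis. It is nondecreasing in $\phi$, and
\begin{equation}\label{dv}
\frac d{da}v_j(a\phi)=k\Tr(\phi\,\Pi_j),
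\end{equation}
where $\Pi_j$ is the harmonic projection for the weight $a\phi$.

Let $\mu_{j,1}(\phi)\le\mu_{j,2}(\phi)\le\dots$ be the positive eigenvalues of $k^{-1}\bar\partial^*\bar\partial$ on $(0,j)$-forms. They occur in the spectrum of both $\Box_j$ and $\Box_{j+1}$. They are the min-max values of $k^{-1}\|\bar\partial e\|^2/\operatorname{dist}(e,\ker\bar\partial)^2$, so
\begin{equation}\label{minmax}
|\log\mu_{j,i}(\psi)-\log\mu_{j,i}(0)|\le2k\sup|\psi| .
\end{equation}
Put $F(x)=\int_T^\infty e^{-xy}\,dy/y$, so that $xF'(x)=-e^{-Tx}$, and put $\tau_j(\phi)=\sum_iF(\mu_{j,i}(\phi))$.

Along the weights $a\psi$, the eigenvalues and eigenforms can be chosen analytic in $a$ \cite[Chapter VII]{Kato}. If $e$ is a unit eigenform for $\mu=\mu_{j,i}$ and $e'=\bar\partial e/\|\bar\partial e\|$, then
\[
\frac d{da}\log\mu=k\big(\langle\psi e,e\rangle-\langle\psi e',e'\rangle\big).
\]
The forms $e$ and $e'$, together with the harmonic forms, give an orthonormal basis of the Dolbeault complex. Termwise differentiation is justified by \eqref{minmax}, and yields
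\[
\frac d{da}\sum_j(-1)^j(v_j-\tau_j)(a\psi)=k\sum_j(-1)^j\Tr\big(\psi\,e^{-T\Box_j(a\psi)}\big).
\]
Write $\Delta$ for the value at $\psi$ minus the value at $0$. By \eqref{heat}, the left side of \eqref{baseineq} is
\begin{equation}\label{anomaly}
\lim_{k\to\infty}\frac{p!}{k^{p+1}}\sum_j(-1)^{j-q}(\Delta v_j-\Delta\tau_j).
\end{equation}

We estimate the terms separately, with $N_j(\phi)=\Tr e^{-T\Box_j(\phi)}$. Monotonicity, \eqref{dv} and $b\ge\psi_+$ give
\[
\Delta v_q\le v_q(b)-v_q(0)\le k\int_0^1\Tr\big(b\,e^{-T\Box_q(ab)}\big)\,da .
\]
For $j\ne q$, \eqref{dv} gives $|\Delta v_j|\le k\sup|\psi|\,N_j(0)$. Since $F$ is decreasing, the $i$-th term of $-\Delta\tau_q$ is positive only when $\mu_{q,i}(\psi)>\mu_{q,i}(0)$. Hence \eqref{minmax} gives
\[
-\Delta\tau_q\le2k\sup|\psi|\sum_ie^{-T\mu_{q,i}(0)}\le2k\sup|\psi|\,N_{q+1}(0).
\]
For $j\ne q$, let $j'=j$ if $j<q$ and $j'=j+1$ if $j>q$. The same argument in both directions gives
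\[
|\Delta\tau_j|\le2k\sup|\psi|\,\big(N_{j'}(0)+N_{j'}(\psi)\big),\qquad j'\notin\{q,q+1\}.
\]
Insert these bounds in \eqref{anomaly}, use \eqref{heat}, and let $T\to\infty$.
\end{proof}

\section{Subvarieties with Prescribed Signatures}

The constant in \eqref{baseineq} does not depend on $Y$. We can therefore average over subvarieties and pass to the limit.

\begin{defn}
Let $\mathrm{Gr}$ be the bundle of complex $p$-planes in $TZ$. A compact complex submanifold $Y\subset Z$ of dimension $p$ defines a measure on $\mathrm{Gr}$, the image of $\gamma^p|_Y$ under $y\mapsto T_yY$. A \emph{slicing} of $\Xi$ is a weak limit $V$ of finite positive combinations of such measures, such that
\begin{equation}\label{current}
\int_{\mathrm{Gr}}\frac{\Omega|_W}{\gamma^p|_W}\,dV(W)=\int_Z\Omega\wedge\Xi
\end{equation}
for all continuous, and hence all bounded Borel, $(p,p)$-forms $\Omega$.
\end{defn}

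\begin{thm}\label{slicing}
Let $(Z,\Xi)$ be algebraic. For $l=1,2$, let $\alpha_l$ be a continuous real $(1,1)$-form on $Z$, let $U_l\subset Z$ be open, and let $i_l\le j_l$ be locally constant integer functions on $U_l$. Suppose that the $\Xi$-eigenvalues satisfy
\[
\lambda_{i_l}(\alpha_l)\le0\le\lambda_{j_l}(\alpha_l)\quad\text{on }U_l .
\]
Then there is a slicing $V$ such that, for $l=1,2$, the ordinary eigenvalues of $\alpha_l|_W$ satisfy the same inequalities for every $W\in\operatorname{supp}V$ lying over $U_l$.
\end{thm}

We remove one factor of $\Xi$ at a time. Write $N=\dim Z$ and $\Xi=\Xi'\wedge\eta$. For a nonzero $(1,0)$-covector $v$, the $\Xi'$-eigenvalues of $\alpha$ on the hyperplane $\ker v$ are the eigenvalues of $\alpha$ with respect to $\Xi'\wedge\ii\,v\wedge\bar v$.

\begin{lem}\label{frame}
Work at one point, and suppose that all factors of $\Xi$ are positive definite. For any real $(1,1)$-forms $\alpha_1,\alpha_2$ there is an $\eta$-orthonormal coframe $v_1,\dots,v_N$ with the following property. Every inequality $\lambda_j(\alpha_l)\ge0$ or $\lambda_j(\alpha_l)\le0$ that holds for $\Xi$ also holds for $\Xi'$ on each $\ker v_a$.
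\end{lem}

\begin{proof}
Fix $\alpha=\alpha_l$. For real $(1,1)$-forms $\xi$, write
\[
(\alpha-s\gamma)^p\wedge\Xi'\wedge\xi=s^kR_\xi(s)\,\gamma^N,
\]
where $k$ is the largest integer for which all the $R_\xi$ are polynomials. Then $\xi\mapsto R_\xi(0)$ is a nonzero linear functional. For nonzero $\xi\ge0$, the polynomial $R_\xi$ has degree $p-k$ and real roots. Put
\[
\ell(\xi)=R_\xi(0)-R_\eta(0)\,\frac{\operatorname{tr}_\eta\xi}{N},
\]
so that $\ell(\eta)=0$.

We claim that the signs of the ordered roots of $R_\xi$ are constant on the convex set $\{\xi>0:\ell(\xi)=0\}$. If $R_\eta(0)\ne0$, then $0$ is never a root on this set. If $R_\eta(0)=0$, then $0$ is always a root, and it is simple. Indeed, choose $\xi'$ with $R_{\xi'}(0)\ne0$. If $0$ were a multiple root, one of $R_\xi\pm\epsilon R_{\xi'}$ would have nonreal roots for small $\epsilon$, although $\xi\pm\epsilon\xi'>0$. In both cases the claim follows from continuity of the roots. Passing to the closure, the weak inequalities valid for $\eta$ hold for every nonzero $\xi\ge0$ with $\ell(\xi)=0$.

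We now have two functionals $\ell_1,\ell_2$ that vanish on $\eta$. Write $\ell_l(\ii\,v\wedge\bar v)=\langle B_lv,v\rangle$, where $B_l$ is Hermitian and traceless. The numerical range of $B=B_1+\ii B_2$ is convex by the Toeplitz--Hausdorff theorem, so it contains $N^{-1}\operatorname{tr}B=0$. Choose a unit $v_1$ with $\langle Bv_1,v_1\rangle=0$. The compression of $B$ to $v_1^\perp$ is again traceless, and we continue by induction, as in \cite{Fillmore}.
\end{proof}

\begin{lem}\label{divisors}
Let $\eta$ be a K\"ahler form with rational class, and let $\Psi\ge0$ be a continuous function on the bundle of hyperplanes in $TZ$. Suppose that each point has an $\eta$-orthonormal coframe with $\Psi(\ker v_a)=0$ for all $a$. Then there is a sequence of finite positive combinations $\sum c_i[D_i]$ of smooth divisors which converges weakly to $\eta$, and along which
\[
\sum_ic_i\int_{D_i}\Psi(TD_i)\,\eta^{N-1}\longrightarrow0 .
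\]
\end{lem}

\begin{proof}
Fix $\delta>0$. By compactness there is $K\ge\sup\Psi$ such that
\[
\Psi(\ker v)\le\Psi(\ker v')+\delta+K\big(1-|\langle v,v'\rangle|^2\big)
\]
for all unit covectors $v,v'$ at the same point. Next fix a small $\epsilon>0$ with $K\epsilon\le\delta$. By Vitali's theorem, we can cover all but volume $\epsilon$ of $Z$ by finitely many disjoint small balls, each with holomorphic coordinates in which
\[
(1-\epsilon)\eta_0\le\eta\le(1+\epsilon)\eta_0,\qquad \eta_0=\sum_a\ii\,dz_a\wedge d\bar z_a,\qquad\Psi(\ker dz_a)\le\delta .
\]
Let $0\le\kappa\le1$ be smooth, supported in the balls, and equal to $1$ outside a set of volume $2\epsilon$.

Let $\rho\ge0$ be a smooth doubly periodic function on $\mathbb C$ with mean $1$, whose support occupies at most a fraction $\epsilon$ of a period cell. Choose a periodic $\phi$ with $dd^c\phi=(\rho-1)\ii\,dz\wedge d\bar z$, and put
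\[
\eta_R=\eta+(1-2\epsilon)\,dd^c\Big(\kappa\sum_aR^{-2}\phi(Rz_a)\Big).
\]
As $R\to\infty$,
\begin{equation}\label{laminate}
\eta_R=\eta'+(1-2\epsilon)\kappa\sum_a\rho(Rz_a)\ii\,dz_a\wedge d\bar z_a+O(R^{-1}),
\end{equation}
where $\eta'=\eta-(1-2\epsilon)\kappa\eta_0$ is positive definite and has mass $O(\epsilon)$. So $\eta_R$ is K\"ahler for large $R$, and $\eta_R\to\eta$ weakly.

At a point of a ball, let $a$ be the first index that maximizes $\rho(Rz_a)$, and put
\[
H(v)=2\delta|v|^2+K\Big(|v|^2-\frac{|\langle v,dz_a\rangle|^2}{|dz_a|^2}\Big).
\]
Outside the balls put $H(v)=K|v|^2$. Then $\Psi(\ker v)\le H(v)$ for unit $v$. The Hermitian form $H$ corresponds to a bounded Borel $(N-1,N-1)$-form $\hat H$, defined by $\hat H|_{\ker v}=H(v)\,\eta^{N-1}|_{\ker v}$ for unit $v$.

The second term of $H$ vanishes on $dz_a$. Moreover $\sum_{b\ne a}\rho(Rz_b)$ is at most the sum of $\rho(Rz_b)\mathbf 1_{\{\rho(Rz_{b'})>0\}}$ over all pairs $b\ne b'$, and this periodic function has mean at most $N^2\epsilon$. So \eqref{laminate} gives, for large $R$,
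\[
\int_Z\hat H\wedge\eta_R\le C(\delta+K\epsilon)\le2C\delta,
\]
where $C$ depends only on $(Z,\eta)$.

Fix a large $R$. By Tian's theorem \cite{Tian}, $\eta_R$ is a uniform limit of positive multiples of Fubini--Study forms of projective embeddings. By Crofton's formula, a Fubini--Study form is the average of the currents of hyperplane sections, and almost all of these sections are smooth. Pair the currents with $\hat H$ and with any finite set of continuous test forms. The mean of an integrable vector-valued function lies in the convex hull of its values, so a finite combination of smooth sections has the same pairings as the average. Letting $\delta\to0$ and enlarging the set of test forms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slicing}]
Choose continuous $w_l\ge0$ with $U_l=\{w_l>0\}$, and define the continuous function
\[
e_\Xi=\sum_{l=1}^2w_l\big(\lambda_{i_l}(\alpha_l)_++\lambda_{j_l}(\alpha_l)_-\big).
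\]
The same formula with the eigenvalues of $\alpha_l|_W$ defines a continuous function $e$ on $\mathrm{Gr}$. We prove the following statement by induction on the number of factors of $\Xi$, without assuming $e_\Xi=0$.

\smallskip
\emph{Given $\delta>0$ and finitely many continuous test forms, there is a finite positive combination $\sum c_i[Y_i]$ of submanifolds that agrees with $\Xi$ to within $\delta$ on those forms, and satisfies}
\[
\sum_ic_i\int_{Y_i}e(TY_i)\,\gamma^p<\int_Ze_\Xi\,\gamma^p\wedge\Xi+\delta .
\]

If there are no factors, take $Y=Z$. Otherwise we may assume by continuity that all factors are K\"ahler forms with rational classes. Write $\Xi=\Xi'\wedge\eta$. For a hyperplane $E\subset T_xZ$, let $e_{\Xi'}(E)$ be given by the same formula with the $\Xi'$-eigenvalues on $E$, and put $\Psi(E)=(e_{\Xi'}(E)-e_\Xi(x))_+$.

If $x\in U_l$, let $s_l$ be the point of $[\lambda_{i_l}(\alpha_l),\lambda_{j_l}(\alpha_l)]$ nearest to $0$. Otherwise let $s_l=0$. Then $e_\Xi(x)=\sum w_l|s_l|$. Lemma \ref{frame}, applied to the forms $\alpha_l-s_l\gamma$, gives a coframe such that $\lambda_{i_l}\le s_l\le\lambda_{j_l}$ still holds on each $\ker v_a$. Hence $\Psi(\ker v_a)=0$. Lemma \ref{divisors} now gives $\sum c_i[D_i]\to\eta$ with
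\[
\limsup\sum_ic_i\int_{D_i}e_{\Xi'}(TD_i)\,\gamma^p\wedge\Xi'\le\int_Ze_\Xi\,\gamma^p\wedge\Xi .
\]
Applying the induction hypothesis on each $D_i$ completes the induction.

Under the hypothesis of the theorem, $e_\Xi=0$. Let $\delta\to0$, and let the test forms exhaust a countable dense set containing $\gamma^p$. The resulting measures have bounded mass. Any weak limit $V$ is a slicing with $\int e\,dV=0$.
\end{proof}

\section{The Functional and Its Minimum}

We now combine Sections 3 and 4.

\begin{thm}\label{comparison}
Let $(Z,\Xi)$ be algebraic, let $\alpha$ be a smooth closed real $(1,1)$-form with class in $\NS(Z)$, and let $\psi,b$ be smooth functions with $b\ge\psi_+$. Let $\xi\ge0$ be a continuous $(1,1)$-form of rank at most one. Suppose that, for an integer $q$ and continuous functions $c_0\ge0$ and $c_1$,
\[
\lambda_{q+1}(\alpha-c_0\xi)=0,\qquad\lambda_q(\alpha_\psi)\le0\le\lambda_{q+2}(\alpha_\psi),\qquad dd^cb=c_1\xi .
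\]
Then $G(\phi)=(-1)^q\alpha_\phi^p\wedge\Xi$ satisfies
\[
\int_0^1\!\!\int_Z\psi\,G(a\psi)\,da\le\int_0^1\!\!\int_Zb\,G(ab)_+\,da .
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{slicing} with $U_1=U_2=Z$, to $\alpha_1=\alpha-c_0\xi$ with indices $(q+1,q+1)$ and to $\alpha_2=\alpha_\psi$ with indices $(q,q+2)$. All integrands in \eqref{baseineq} are continuous functions on $\mathrm{Gr}$. So \eqref{baseineq} holds with integration against $V$, and with the supremum of $|\psi|$ taken over $Z$.

Let $W\in\operatorname{supp}V$. Then $M_j(\alpha_\psi|_W)=0$ for $j\ne q,q+1$. Next,
\[
\alpha_{ab}|_W=\alpha_1|_W+(c_0+ac_1)\,\xi|_W,\qquad\lambda_{q+1}(\alpha_1|_W)=0 .
\]
If $c_0+ac_1\ge0$, interlacing for rank-one perturbations gives $\lambda_q\le0\le\lambda_{q+1}$ for $\alpha_{ab}|_W$. Thus $M_q=(-1)^q\alpha_{ab}^p$ on $W$, and the other $M_j$ vanish. This includes the case $a=0$, so the last term of \eqref{baseineq} is zero. If $c_0+ac_1<0$, then $\lambda_{q+1}\le0$ and $M_q=0$. By \eqref{current},
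\[
\int_0^1\!\!\int_Z\psi\,G(a\psi)\,da\le\int_0^1\!\!\int_{\{c_0+ac_1\ge0\}}b\,G(ab)\,da .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Use \eqref{model} with $\vartheta=\theta$, and define $q$ by $\vartheta_{q+1}=\theta$. By Lemma \ref{realization},
\begin{equation}\label{signs}
\lambda_{q+1}(\hat\chi_u)=0,\qquad\lambda_q(\hat\chi_v)\le0\le\lambda_{q+2}(\hat\chi_v).
\end{equation}
Apply Theorem \ref{comparison} with $\alpha=\hat\chi_u$, $\psi=v-u$, $\xi=0$ and $b$ a large constant. The right side is zero. Index $q$ corresponds to $\theta-\pi<\Theta<\theta$, where $h<0$. So $G(\phi)$ is a negative constant multiple of $h(\chi_{u+\phi})\wedge\sigma$, and the left side is a positive multiple of $\JJ(u)-\JJ(v)$. This proves (1).

For (2), put $h_\delta(\chi_\varphi)=h(\chi_\varphi)+\delta(\chi_\varphi-s\omega)\wedge\omega^{n-1}$, where the constant $s$ makes the last term have integral zero. Since $h(\chi_u)=0$, the integral of $h_\delta$ is zero. The linearization of $h$ at $u$ is elliptic and in divergence form. For small $\delta>0$, the implicit function theorem therefore gives a smooth $u_\delta$ near $u$ with $h_\delta(\chi_{u_\delta})=0$.

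By the last sentence of Lemma \ref{product}, $h_\delta$ also has a model \eqref{model}. Denote its eigenvalues, computed with $\omega$ in place of $\gamma$, by $\lambda_j^\delta$. On all real $(1,1)$-forms we have $|h_\delta-h|\le C\delta\,r\omega^n$. So for $C\delta<1$, $h_\delta$ does not vanish where $\Theta\in\theta+\frac\pi2+\pi\ZZ$. Continuity in $\delta$ gives
\[
|\Theta(\chi_\varphi-\lambda_j^\delta\omega)-\vartheta_j|<\pi/2\qquad(1\le j\le p)
\]
for every $\varphi$. Hence \eqref{signs} holds for the new eigenvalues, with $u_\delta$ in place of $u$ and any $v\in\HH_\theta$. As in (1), $u_\delta$ minimizes the primitive of $h_\delta$ over $\HH_\theta$. This means that
\[
\JJ(v)+\delta\int_Xv\,(\chi-s\omega)\wedge\omega^{n-1}-\frac\delta2\int_Xdv\wedge d^cv\wedge\omega^{n-1}\ge-C .
\]
The Poincar\'e inequality absorbs the linear term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
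Let $\alpha_1,\alpha_2$ be Chern forms of a line bundle $L$ on $Y$. Demailly's inequalities \cite{Demailly} bound $p!\,k^{-p}h^q(Y,L^k)$ asymptotically from below and above by the two sides of
\begin{equation}\label{morse}
\int_Y(M_q-M_{q-1}-M_{q+1})(\alpha_1)\le\int_YM_q(\alpha_2).
\end{equation}
By scaling and continuity, \eqref{morse} holds for cohomologous forms in any class of $\NS(Y)$. It therefore holds on every slicing.

Use \eqref{model} with $\vartheta=\theta-\pi/2=\vartheta_q$, and let $\alpha_1=\hat\chi_u$, $\alpha_2=\hat\chi_v$. Since $\mathcal M_\theta$ is continuous in $\theta$, we may discard countably many $\theta$ and assume that the open sets $U_l=\{\alpha_l^p\wedge\Xi\ne0\}$ have full measure. Apply Theorem \ref{slicing} with $i_l$ the index of $\alpha_l$ and $j_l=i_l+1$. By \eqref{current} and Lemma \ref{realization}, the integral of $M_j(\alpha_1)$ against $V$ is $\frac{p!}{|c|\,n!}\mathcal M_{\theta+(j-q)\pi}(u)$. The same holds for $\alpha_2$ and $v$.
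\end{proof}

\section{The Geodesic Equation and a Dirichlet Principle}

Assume that $\HH_\theta$ is nonempty. From now on, $P$ and \eqref{model} refer to $\vartheta=\theta-\pi/2=\vartheta_q$. Thus $g(\chi)=n![e^\chi P(\omega)]_n$, the form $\hat\chi_\varphi$ has index $q$ for $\varphi\in\HH_\theta$, and $(-1)^qc>0$.

\subsection{The twisted equation in one dimension higher}

Let $t=\log|z|^2$ on a further copy of $\PP^1$, and let $\varpi=dt\wedge d^ct$. A path $\varphi_t$ is an $S^1$-invariant function $\varphi$ on $X\times\{0\le t\le1\}$. Write $\tilde\chi_\varphi=\chi+dd^c\varphi$, with $dd^c$ taken in all variables.

A \emph{twist} consists of a smooth function $\zeta=\zeta_0(t)+\zeta_1(x,t)$ and a polynomial $Q$. We require that $\ddot\zeta_0$ and $\zeta_1$ have compact support in $\{0<t<1\}$, that $\omega+dd^c\zeta\ge0$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\zeta_1=0$ and $Q=P'$;
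\item[(b)] $Q(x)=a_jP(x)/(1+a_jx)$ for some $j$.
\end{enumerate}
Put $f(\chi)=n![e^\chi Q(\omega)]_n$ and $\mathcal F(u)=\int_0^1\int_Xu\,f(\chi_{au})\,da$. In case (a), $f=-h$ and $\mathcal F=-\JJ$. Define
\begin{align*}
\tilde G(\varphi)&=n!\big[e^{\tilde\chi_\varphi}\big(P(\omega)+Q(\omega)\,dd^c\zeta\big)\big]_{n+1},\\
A(\varphi)&=\int_0^1\Big(\frac12\int_X\dot\varphi^2g(\chi_{\varphi_t})-\ddot\zeta_0\,\mathcal F(\varphi_t)\Big)dt-n!\int_{X\times\PP^1}\zeta_1\,[e^{\tilde\chi_\varphi}Q(\omega)]_{n+1}.
\end{align*}
The part of $e^{\tilde\chi_\varphi}$ that contains $\varpi$ is
\begin{equation}\label{expansion}
e^{\chi_{\varphi_t}}\wedge(\ddot\varphi-d_X\dot\varphi\wedge d_X^c\dot\varphi)\wedge\varpi .
\end{equation}
So for $\zeta=0$ we have $\tilde G(\varphi)=D_t\dot\varphi\;g(\chi_{\varphi_t})\wedge\varpi$. Integration by parts, as in \cite[Section 3]{CGN} for the first term of $A$, gives
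\begin{equation}\label{variation}
\delta A=-\int_{X\times\{0\le t\le1\}}\delta\varphi\;\tilde G(\varphi)
\end{equation}
for variations with fixed endpoints. This holds for all smooth paths, whether or not they lie in $\HH_\theta$.

The coefficient of $\ddot\varphi\,\varpi$ in $\tilde G$ is
\[
g_t(\varphi)=n!\big[e^{\chi_{\varphi_t}}\big(P(\omega)+Q(\omega)\,dd_X^c\zeta_1\big)\big]_n .
\]
We call a smooth path \emph{admissible} if $\varphi_t\in\HH_\theta$ and $g_t(\varphi)>0$ for all $t$.

On $Z\times\PP^1$, let $\tilde\Xi$ be obtained from $\Xi$ by adding $dd^c\zeta$ to every factor in case (a), and to the factor $\omega+\sigma_j$ in case (b). This is an algebraic pair. In case (a) we have $(dd^c\zeta)^2=0$. So in both cases the computation of Lemma \ref{realization} gives
\begin{equation}\label{tildemodel}
(-1)^q(\hat\chi+dd^c\varphi)^{p+1}\wedge\tilde\Xi=\frac{(p+1)!}{|c|\,n!}\,\tilde G(\varphi)\wedge\sigma .
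\end{equation}
Let $\xi$ be the Fubini--Study form of the last $\PP^1$.

\begin{lem}\label{line}
Let $\varphi$ be admissible. At a point of $Z\times\PP^1$, consider the forms $\alpha^y=\hat\chi+dd^c\varphi+y\xi$, $y\in\RR$. Their $\tilde\Xi$-eigenvalues satisfy $\lambda_q\le0\le\lambda_{q+2}$. There is exactly one $y$ with $(\alpha^y)^{p+1}\wedge\tilde\Xi=0$, and for this $y$ we have $\lambda_{q+1}=0$.
\end{lem}

\begin{proof}
On the fibre $Z\times\{z\}$, the form $\hat\chi_{\varphi_t}$ has index $q$ with respect to $\Xi$. Replace $\zeta_1$ by $a\zeta_1$ for $0\le a\le1$. Then $g_t$ is affine in $a$ and positive at both ends. So the index is still $q$ with respect to the restriction of $\tilde\Xi$.

Since $\xi^2=0$, the characteristic polynomial of $\alpha^y$ is $R_0+yR_1$, where $R_1$ is a positive multiple of the characteristic polynomial on the fibre. In particular $R_1(0)\ne0$, so $0$ is a root for exactly one $y$. As $y\to\pm\infty$, $p$ roots tend to those of $R_1$ and the remaining one tends to $\pm\infty$. Hence the index is $q$ above the exceptional value of $y$ and $q+1$ below it.
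\end{proof}

\subsection{The Dirichlet principle}

\begin{prop}\label{Dirichlet}
Let $\varphi^0$ and $\varphi$ be admissible paths with the same endpoints, and write $\tilde G(\varphi^0)=e\,g_t(\varphi^0)\wedge\varpi$. Let $\beta\in C^\infty[0,1]$ satisfy $\ddot\beta<0$ and $\beta(0)=\beta(1)=0$. Then
\[
A(\varphi)\ge A(\varphi^0)-\frac12\int_0^1\frac{\beta}{|\ddot\beta|}\int_Xe^2\,g_t(\varphi^0)\,dt .
\]
\end{prop}

\begin{proof}
Extend $\varphi^0$ to a smooth path $\RR\to\HH_\theta$ with $\dot\varphi^0=0$ for large $|t|$. It is then a smooth admissible function on $X\times\PP^1$, and $e=0$ for large $|t|$. Abbreviate $g_t=g_t(\varphi^0)$, and fix $R>\sup_{0\le t\le1}|e|/|\ddot\beta|$. Choose a smooth compactly supported $w(t)$ with $w=-R\ddot\beta$ on $[0,1]$ and $w+e\ge0$ everywhere. Put
\[
\alpha=\hat\chi+dd^c\varphi^0+w\varpi .
\]
Its class lies in $\NS(Z\times\PP^1)$. By \eqref{tildemodel} and Lemma \ref{line}, $\lambda_{q+1}(\alpha-(w+e)\varpi)=0$. On $\{0\le t\le1\}$, $\alpha$ is the form attached to the path $\varphi^0-R\beta$.

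Let $\psi=\varphi-\varphi^0+R\beta$, and choose a constant $B$ with $B\beta\ge|\psi|$. Let $0\le\kappa(t)\le1$ be supported in $(0,1)$ and equal to $1$ on $[\epsilon,1-\epsilon]$, with $|\dot\kappa|\le C\epsilon^{-1}$ and $|\ddot\kappa|\le C\epsilon^{-2}$. For small $\epsilon$, the path $\varphi^0+\kappa(\varphi-\varphi^0)$ is admissible, because $\varphi_t-\varphi^0_t=O(\epsilon)$ in $C^2(X)$ on the two end intervals. Lemma \ref{line} shows that $\lambda_q(\alpha_{\kappa\psi})\le0\le\lambda_{q+2}(\alpha_{\kappa\psi})$. So Theorem \ref{comparison} applies to $\kappa\psi$ and $b=\kappa B\beta$, both extended by zero.

Now let $\epsilon\to0$. On the end intervals, $\kappa\psi$ and $b$ are $O(\epsilon)$, their second $t$-derivatives are $O(\epsilon^{-1})$, and their other second derivatives are bounded. The operator is affine in the second $t$-derivative, so these intervals contribute $O(\epsilon)$ to either side. Using \eqref{variation} on the left, and substituting $s=aB$ on the right, we obtain
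\begin{align*}
A(\varphi^0-R\beta)-A(\varphi)&\le\int_0^1\!\!\int_X\beta\int_0^\infty\big(e+(R-s)|\ddot\beta|\big)_+\,ds\;g_t\,dt\\
&=\int_0^1\!\!\int_X\beta\,\frac{(e+R|\ddot\beta|)^2}{2|\ddot\beta|}\,g_t\,dt .
\end{align*}
On the other hand, \eqref{variation} gives
\[
A(\varphi^0-R\beta)-A(\varphi^0)=\int_0^1\!\!\int_X\beta\Big(Re+\frac{R^2}2|\ddot\beta|\Big)g_t\,dt .
\]
Subtracting proves the proposition.
\end{proof}

\section{The \texorpdfstring{$d_2$}{d2} Distance}

By reparametrization, $d_2(u,v)^2$ is the infimum of the energy $\int_0^1\|\dot\varphi\|^2_\varphi\,dt$ over smooth paths from $u$ to $v$. We may take these paths to be constant near their endpoints.

\begin{proof}[Proof of Theorem \ref{Main1}(2)]
Apply Proposition \ref{Dirichlet} with $\zeta=0$, with $\beta=\sin\pi t$, and with the given path as $\varphi^0$. Then take the infimum over $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
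Fix $s,\delta>0$. Take a path from $u$ to $v$, constant near its ends, with energy at most $d_2(u,v)^2+\delta$. Running it forwards and backwards at double speed gives a loop $\varphi$ that equals $v$ near $t=1/2$. Choose a twist of type (a) such that $\ddot\zeta\ge0$ has integral $s$ and is supported in that neighbourhood. Let $\varphi^0\equiv u$. Then
\[
A(\varphi)\le2\big(d_2(u,v)^2+\delta\big)+s\JJ(v),\qquad A(\varphi^0)=s\JJ(u),\qquad e=-\ddot\zeta\tan(\Theta(\chi_u)-\theta).
\]
Choose $\beta$ with $-\ddot\beta=\ddot\zeta+\delta$, so that $\beta\le(s+\delta)/4$. Apply Proposition \ref{Dirichlet} and let $\delta\to0$. This gives
\[
\JJ(v)-\JJ(u)\ge-\frac{2\,d_2(u,v)^2}{s}-\frac s8\,\big\|\tan(\Theta(\chi_u)-\theta)\big\|_u^2 .
\]
Optimizing in $s$ finishes the proof.
\end{proof}

For nondegeneracy, we show that the least actions of twisted loops based at $u$ determine $\chi_u$.

\begin{proof}[Proof of Theorem \ref{Main1}(1)]
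Suppose that $d_2(u,v)=0$. Fix $j$, and let $Q$ be as in (b). Choose $\zeta_0$ with $\zeta_0(0)=\zeta_0(1)=0$, such that $\ddot\zeta_0\ge0$ is nonzero and compactly supported in $(0,1)$. Choose a nonzero $\zeta_2(t)\ge0$ with compact support in $\{\ddot\zeta_0>0\}$. For $\phi\in C^\infty(X)$ and small $s$, put $\zeta_1=s\phi(x)\zeta_2(t)$ and $\zeta=\zeta_0+\zeta_1$. Then $\ddot\zeta>0$ on the support of $\zeta_1$, so $\omega+\epsilon\,dd^c\zeta\ge0$ for small $\epsilon>0$. Let $A_\epsilon$ be the action for the twist $\epsilon\zeta$. Let $\mathcal W_\epsilon(u)$ be its infimum over admissible loops based at $u$.

We first claim that
\begin{equation}\label{samevalue}
\mathcal W_\epsilon(u)=\mathcal W_\epsilon(v).
\end{equation}
Near $t=0$ and $t=1$, admissibility means only membership in $\HH_\theta$, and only the kinetic term contributes to $A_\epsilon$. Take an admissible loop based at $v$. With an arbitrarily small change of action, reparametrize it near its ends so that it is constant on $[0,\tau]$ and $[1-\tau,1]$ for some $\tau>0$. Since $d_2(u,v)=0$, we can fill these two intervals with paths between $u$ and $v$ of arbitrarily small energy. Thus $\mathcal W_\epsilon(u)\le\mathcal W_\epsilon(v)$, and \eqref{samevalue} follows by symmetry.

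Next we expand $\mathcal W_\epsilon(u)$. Write $f_u=f(\chi_u)$ and $g_u=g(\chi_u)$, and consider the loop
\[
\varphi^0=u-\epsilon\,\zeta f_u/g_u ,
\]
which is admissible for small $\epsilon$. By \eqref{expansion},
\[
\tilde G(\varphi^0)=\big(\ddot\varphi^0g_u+\epsilon\ddot\zeta f_u+O(\epsilon^2)\big)\wedge\varpi=O(\epsilon^2).
\]
So Proposition \ref{Dirichlet} gives $\mathcal W_\epsilon(u)=A_\epsilon(\varphi^0)+O(\epsilon^4)$. By \eqref{expansion} again, the coefficient of $\epsilon^2$ in $A_\epsilon(\varphi^0)$ is the integral of $(\frac12\dot\zeta^2+\ddot\zeta_0\zeta+\zeta_1\ddot\zeta)f_u^2/g_u$. Integrating by parts in $t$, we find
\[
\mathcal W_\epsilon(u)=-\epsilon\,\mathcal F(u)\int_0^1\ddot\zeta_0\,dt-\frac{\epsilon^2}2\int_0^1\!\!\int_X\dot\zeta^2\,\frac{f_u^2}{g_u}\,dt+O(\epsilon^3).
\]
The same expansion holds at $v$. Compare the coefficients of $\epsilon^2$ in \eqref{samevalue}, and differentiate at $s=0$. Since $\int\dot\zeta_0\dot\zeta_2\,dt<0$ and $\phi$ is arbitrary,
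\begin{equation}\label{pointwise}
f_u^2/g_u=f_v^2/g_v\quad\text{everywhere on }X .
\end{equation}

Finally we vary $j$. At a fixed point of $X$ we have $f_u=n!\,a_jH_u(-a_j)\,\omega^n$, where
\[
H_u(y)=\sum_{i=0}^py^i\,\frac{[e^{\chi_u}P(\omega)\,\omega^i]_n}{\omega^n}
=c\,y^p+\Big(c\,\frac{\chi_u\wedge\omega^{n-1}}{\omega^n}+c'\Big)y^{p-1}+\cdots
\]
and $c'$ is a constant. By \eqref{pointwise}, the polynomials $H_u^2$ and $(g_u/g_v)H_v^2$ agree at $m>2p$ points, so they are equal. Their leading coefficients give $g_u=g_v$, and then $H_u=H_v$. The coefficient of $y^{p-1}$ gives $dd^c(u-v)\wedge\omega^{n-1}=0$. Hence $u-v$ is constant.

The functional $\mathcal C(u)=\int_0^1\int_Xu\,g(\chi_{au})\,da$ has derivative $\int_X\dot\varphi\,g(\chi_\varphi)$ along a path, and $\int_Xg(\chi_\varphi)$ is a positive constant. By the Cauchy--Schwarz inequality, $\mathcal C$ is Lipschitz for $d_2$. So $0=\mathcal C(u)-\mathcal C(v)=(u-v)\int_Xg(\chi)$, and $u=v$.
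\end{proof}

\section{Examples}

On a surface with $\theta=\pi$, the space $\HH_\theta$ consists of the potentials with $\chi_\varphi^2<\omega^2$, and the metric is $\int_X\xi^2(\omega^2-\chi_\varphi^2)$. This condition bounds the eigenvalues of $\chi_\varphi$ neither from above nor from below. Under \eqref{standing}, the distance is nevertheless nondegenerate.

On a strict Calabi--Yau threefold, all four theorems hold for all classes. The metric theory of \cite{CCL} covers $\theta<\pi/2$ and, by symmetry, $\theta>5\pi/2$. At the middle value $\theta=3\pi/2$, the equation $h=0$ reads $\chi_\varphi^3=3\chi_\varphi\wedge\omega^2$. For $\chi=0$, Theorem \ref{Main3} says that
\[
\int_Xd\varphi\wedge d^c\varphi\wedge(dd^c\varphi)^2\le6\int_Xd\varphi\wedge d^c\varphi\wedge\omega^2
\]
whenever the eigenvalues of $\omega^{-1}dd^c\varphi$ satisfy $|\sum\arctan\lambda_i|\le\pi$.

Lastly, every $(1,1)$-class on the flat torus $\mathbb C^n/(\ZZ+\ii\ZZ)^n$ lies in $\NS$. Let $\chi$ be given by a constant real symmetric matrix $B$, and consider potentials that depend only on the real part $x$. After rescaling the potential, $n\pi/2-\Theta(\chi_\varphi)$ is the Lagrangian angle of the graph of $x\mapsto Bx+\nabla\varphi$. On a level set of $\mathcal C$, the metric and $\JJ$ are, up to constant factors, those of Solomon \cite{Solomon,RS}. So in every phase, Solomon's distance on periodic positive Lagrangian graphs, measured along paths of graphs, is nondegenerate, and a special Lagrangian graph minimizes his functional among them.

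\begin{thebibliography}{99}
\small
\bibitem{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010).
\bibitem{Bismut} J.-M. Bismut, Demailly's asymptotic Morse inequalities: a heat equation proof, J. Funct. Anal. 72 (1987).
\bibitem{BGS} J.-M. Bismut, H. Gillet and C. Soul\'e, Analytic torsion and holomorphic determinant bundles I--III, Comm. Math. Phys. 115 (1988).
\bibitem{CGN} G. Chen, K. Ghosh and S. Nie, Geodesics for generalised Monge--Amp\`ere equations, arXiv:2609.07530.
\bibitem{CGW} G. Chen, K. Ghosh and Z. Wang, The coerciveness and generalised Monge--Amp\`ere equations, arXiv:2609.29968.
\bibitem{CLN} G. Chen, J. Liu and S. Nie, Coerciveness for complex Hessian type equations, arXiv:2611.27526.
\bibitem{Chen} X. X. Chen, The space of K\"ahler metrics, J. Differential Geom. 56 (2000).
\bibitem{Chen3} X. X. Chen, Space of K\"ahler metrics III: on the lower bound of the Calabi energy and geodesic distance, Invent. Math. 175 (2009).
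\bibitem{CCL} J. Chu, T. C. Collins and M.-C. Lee, The space of almost calibrated $(1,1)$-forms on a compact K\"ahler manifold, Geom. Topol. 25 (2021).
\bibitem{CL} J. Chu and M.-C. Lee, Hypercritical deformed Hermitian--Yang--Mills equation, arXiv:2107.13192.
\bibitem{CY} T. C. Collins and S.-T. Yau, Moment maps, nonlinear PDE and stability in mirror symmetry, I: geodesics, Ann. PDE 7 (2021).
\bibitem{Demailly} J.-P. Demailly, Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie, Ann. Inst. Fourier 35 (1985).
\bibitem{Fillmore} P. A. Fillmore, On similarity and the diagonal of a matrix, Amer. Math. Monthly 76 (1969).
\bibitem{Garding} L. G\aa rding, An inequality for hyperbolic polynomials, J. Math. Mech. 8 (1959).
\bibitem{GJWX} K. Ghosh, X. Jin, Z. Wang and Y. Xu, Geodesics for generalised complex Hessian equations, arXiv:2611.25768.
\bibitem{HL} F. R. Harvey and H. B. Lawson, G\aa rding's theory of hyperbolic polynomials, Comm. Pure Appl. Math. 66 (2013).
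\bibitem{Jacob} A. Jacob, Weak geodesics for the deformed Hermitian--Yang--Mills equation, Pure Appl. Math. Q. 17 (2021).
\bibitem{Kato} T. Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.
\bibitem{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform, Adv. Theor. Math. Phys. 4 (2000).
\bibitem{Li} Y. Li, Thomas--Yau conjecture and holomorphic curves, arXiv:2203.01467.
\bibitem{MM} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Birkh\"auser, 2007.
\bibitem{MSS} A. Marcus, D. Spielman and N. Srivastava, Interlacing families II, Ann. of Math. 182 (2015).
\bibitem{MS} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, Ann. of Math. 157 (2003).
\bibitem{NV} N. Nadirashvili and S. Vl\u adu\c t, Singular solution to special Lagrangian equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
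\bibitem{RS} Y. A. Rubinstein and J. P. Solomon, The degenerate special Lagrangian equation, Adv. Math. 310 (2017).
\bibitem{Solomon} J. P. Solomon, The Calabi homomorphism, Lagrangian paths and special Lagrangians, Math. Ann. 357 (2013).
\bibitem{Sverak} V. \v Sver\'ak, New examples of quasiconvex functions, Arch. Rational Mech. Anal. 119 (1992).
\bibitem{Tian} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, J. Differential Geom. 32 (1990).
\bibitem{YuanXinyi} X. Yuan, Big line bundles over arithmetic varieties, Invent. Math. 173 (2008).
\bibitem{YuanYu} Y. Yuan, Global solutions to special Lagrangian equations, Proc. Amer. Math. Soc. 134 (2006).
\end{thebibliography}

\end{document}
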